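\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\MC}{\textnormal{\textsc{FO-Model Checking}}}
\newcommand{\SMC}{\textnormal{\textsc{Succinct FO-Model Checking}}}
\newcommand{\problem}[3]{\par\smallskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} $|\phi|$\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\par\smallskip}

\title{A Dichotomy for FO Model Checking on Finite Algebras}
\author{Claude}
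\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of first-order (FO) model checking on the finite members of every variety generated by a finite algebra with a Taylor term. This covers the varieties generated by finite lattices, semilattices, Heyting algebras, groups, quasigroups, rings and modules, with arbitrary additional operations. If the variety satisfies a decidable condition on congruences, then model checking is fixed-parameter tractable, even for exponentially large algebras given by generators. Otherwise, FO logic on the variety simulates monadic second-order logic on all graphs. In that case, for algebras given by generators, the problem is hard for every level of the polynomial hierarchy already for fixed formulas. For algebras given by tables, it is not fixed-parameter tractable under a complexity hypothesis that we prove to be necessary.
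\end{abstract}

\section{Introduction}

An algorithm that evaluates every first-order (FO) formula efficiently on a class of structures solves a whole family of problems on that class at once. The usual standard of efficiency is \emph{fixed-parameter tractability} (FPT): running time $f(|\phi|)\cdot N^c$ for a formula $\phi$ and an input of size $N$, with $c$ independent of $\phi$. For hereditary classes of graphs, the limit of tractability has just been determined by Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT26}. It is monadic dependence.

Grohe~\cite[Open Problem 8.2]{Gro07} asked about tractability on finite \emph{algebraic} structures. The work on posets was a first step in this direction. Bova, Ganian and Szeider~\cite{BGS14}, and then Gajarsk\'y, Hlin\v en\'y, Obdr\v z\'alek and Ordyniak~\cite{GHOO15}, handled existential formulas on posets of bounded width, and full FO logic followed in~\cite{GHL15}. For structures with operations, tractability is known for individual classes: abelian groups (Bova and Martin~\cite{BM15}), Boolean algebras (see Abu Zaid~\cite{AZ18}) and fields (Braunfeld~\cite{Bra26}). The graph criterion does not explain these results. Finite Boolean algebras, for instance, are tractable but not monadically dependent. To our knowledge, no general criterion has been available.

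The natural classes of algebras are \emph{varieties}, that is, classes defined by identities. We give a criterion for all varieties that are generated by a finite algebra and have a \emph{Taylor term}. This weak requirement is familiar from constraint satisfaction, and any semilattice, group or quasigroup structure provides it. We consider two input formats. In $\MC(\VV)$, an algebra from the variety $\VV$ is given by its tables. In $\SMC(\VV)$, it is given by generators, as a quotient of a subalgebra of a product. In both, the formula may have free variables whose values are part of the input. The criterion, being \emph{tree-like}, is defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $\VV$ be the variety generated by a finite algebra with a Taylor term.
\begin{enumerate}[label=(\alph*)]
\item If $\VV$ is tree-like, then $\MC(\VV)$ and $\SMC(\VV)$ are fixed-parameter tractable.
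\item If $\VV$ is not tree-like, then for every $k$ there is a fixed formula for which $\SMC(\VV)$ is $\Sigma^p_k$-hard.
\item If $\VV$ is not tree-like, then $\MC(\VV)$ is not fixed-parameter tractable, unless the whole linear-time hierarchy can be decided in time $O(2^{\epsilon n})$ for every $\epsilon>0$. If $\VV$ is not even congruence modular, then the problem is $\mathrm{AW}[*]$-hard.
\end{enumerate}
\end{thm}

Parts (a) and (b) give an exact classification of the succinct problem, assuming only $\mathrm P\ne\mathrm{NP}$. For tables we prove more than (c) states: the classification is \emph{equivalent} to a natural hypothesis about monadic second-order (MSO) logic. As examples, the modules over any finite ring are tractable. A finite commutative ring generates a tree-like variety exactly when its radical has square zero, and a finite Heyting algebra does so exactly when it satisfies $(x\to y)\vee(y\to x)=1$. No nontrivial variety of lattices is tree-like.

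The closest earlier work concerns a different question, namely whether the \emph{theory} of the finite members of a variety is decidable. Idziak~\cite{Idz97} answered it for finitely generated congruence modular varieties, building on~\cite{BM81,Idz89,Jeo93}. Necessary conditions beyond modularity were found in~\cite{HM88,VW92,IV01}. Our congruence conditions are essentially Idziak's, and both the decomposition along a tree and the coding of graphs into subalgebras of powers originate in that literature. Those theorems do not bound running times or the sizes of encodings, so we prove the versions we need. Idziak's criterion also requires certain theories of finite modules to be decidable. That condition turns out to play no role in model checking.

Section~\ref{sec:fpt} gives the algorithm. It computes a tree of fibre products from the generators, treats the abelian pieces by the counting argument of Baur and Monk~\cite{Bau76} (compare~\cite{BM15}), and combines them as in the Feferman--Vaught theorem~\cite{FV59}. Section~\ref{sec:enc} shows that in every other variety a graph of size $n$, together with all its vertex sets, can be interpreted in an algebra of size $2^{O(n)}$. Section~\ref{sec:lower} derives the lower bounds.

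\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras and Commutators}

All signatures are finite. The variety \emph{generated by} $A$ consists of the quotients of subalgebras of powers of $A$. A \emph{polynomial} is an operation given by a term in which constants from the algebra may occur. A \emph{Taylor term} is a term $t$ with $t(x,\dots,x)=x$ that satisfies, for every $i$, some identity $t(\dots)=t(\dots)$ in the variables $x,y$, with $x$ in the $i$-th place on the left and $y$ in that place on the right.

A \emph{Mal'cev term} satisfies $m(x,y,y)=x=m(y,y,x)$. A finitely generated variety has one if and only if any two congruences of each finite member permute, that is, $\alpha\circ\beta=\beta\circ\alpha$. In that case every reflexive subalgebra of a square is a congruence, and the variety is \emph{congruence modular}: all its congruence lattices are modular.

We write $0$ and $1$ for the least and the greatest congruence, $\Cg(x,y)$ for the congruence generated by a pair, and $\Int(\alpha,\beta)$ for an interval of congruences. A \emph{cover} $\delta\prec\delta'$ is a two-element interval. \emph{Projectivity} is the equivalence generated by relating $\Int(\alpha\wedge\beta,\alpha)$ to $\Int(\beta,\alpha\vee\beta)$. A finite algebra is \emph{subdirectly irreducible} if it has a least nonzero congruence, its \emph{monolith}.

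The \emph{commutator} $[\alpha,\beta]$ is the least congruence $\delta$ satisfying the \emph{term condition}:
\[
t(\mathbf a,\mathbf c)\mathrel\delta t(\mathbf a,\mathbf d)\ \Longrightarrow\ t(\mathbf b,\mathbf c)\mathrel\delta t(\mathbf b,\mathbf d)
\]
for all terms $t$, all $\alpha$-related tuples $\mathbf a,\mathbf b$ and all $\beta$-related tuples $\mathbf c,\mathbf d$. A congruence $\alpha$ is \emph{abelian} if $[\alpha,\alpha]=0$, and \emph{solvable} if iterating $\xi\mapsto[\xi,\xi]$ takes it to $0$. A cover $\delta\prec\delta'$ is abelian if $[\delta',\delta']\le\delta$. In a congruence modular variety, the \emph{centralizer} $(\delta:\delta')$ is the largest $\xi$ with $[\xi,\delta']\le\delta$.

\begin{prop}[{\cite[Chapters 4--6 and 10]{FM87}}]\label{pro:comm}
Let a finite algebra $A$ generate a congruence modular variety. The following hold in its finite members.
\begin{enumerate}[label=(\roman*)]
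\item The commutator is symmetric, lies below the meet, distributes over joins and is preserved by surjective homomorphisms. Projective covers have the same centralizer, and are either both abelian or both nonabelian.
\item A solvable congruence permutes with every congruence.
\item If $R$ is subdirectly irreducible with monolith $\mu$, then $|R/(0:\mu)|\le|A|$.
\item If $m$ is a Mal'cev term, $\alpha\le\beta$ and $[\alpha,\beta]=0$, then $m$ is a homomorphism on the algebra $\{(x,y,z): x\mathrel\alpha y\mathrel\beta z\}$. In particular, each class of an abelian congruence is an abelian group under $x+y=m(x,o,y)$, for any choice of $o$ in the class, and the basic operations restrict to affine maps on products of classes.
\end{enumerate}
\end{prop}

\begin{defi}\label{def:tree}
A finitely generated variety is \emph{tree-like} if it has a Mal'cev term and, in each of its finite subdirectly irreducible members, the centralizer $\nu=(0:\mu)$ of the monolith $\mu$ satisfies:
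\begin{enumerate}[label=(T\arabic*),nosep]
\item $\nu$ is abelian;
\item $\nu$ is comparable with every congruence;
\item no cover in $\Int(\nu,1)$ is abelian;
\item $\Int(\nu,1)$ is a chain.
\end{enumerate}
\end{defi}

\begin{rem}
The condition is decidable from a generating algebra $A$. First test for a Mal'cev term, and test (T1) in the subdirectly irreducible quotients of subalgebras of $A$. If these tests succeed, then \cite[Theorem 10.15]{FM87} gives a computable bound on the size of all subdirectly irreducible members, and one inspects them all.

For modules, $\nu=1$. In a finite subdirectly irreducible Heyting algebra, $\nu=0$ and the congruence lattice is dual to the algebra, so the condition says that the algebra is a chain. A finite subdirectly irreducible commutative ring with unit is local, and $\nu$ is its radical $J$, so the condition says $J^2=0$. If $J(A)^2\ne0$, this fails in some subdirectly irreducible quotient of $A$. If $J(A)^2=0$, then $A$ satisfies $(x^q-x)(y^q-y)=0$ for some $q\ge2$, and this forces $J^2=0$ in every finite local member. These are the examples from the introduction.
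\end{rem}

\subsection{Minimal Sets}

Let $\alpha$ be a minimal nonzero congruence of a finite algebra $R$. Tame congruence theory attaches to $\alpha$ a \emph{minimal set} $U=\pi(R)$, where $\pi$ is a unary polynomial with $\pi\circ\pi=\pi$. The classes of $\alpha|_U$ with more than one element are the \emph{traces}, and there is at least one. Their union is the \emph{body}, and the rest of $U$ is the \emph{tail}. A \emph{polynomial of $U$} is the restriction of a polynomial that preserves $U$. The basic property of $U$ is that a unary polynomial of $U$ which is nonconstant on some trace is a permutation of $U$. Such a permutation preserves the body and the tail.

\begin{prop}[{\cite[Chapters 2 and 4, Theorems 8.5 and 9.6]{HM88}}]\label{pro:tct}
Let $\VV$ be a finitely generated variety with a Taylor term.

If $\VV$ is congruence modular and $\delta\prec\delta'$ is a nonabelian cover in a finite member, then some unary polynomial $\pi=\pi\circ\pi$ has a two-element image $\{0,1\}$ with $(0,1)\in\delta'\setminus\delta$. Both lattice operations on $\{0,1\}$ are restrictions of polynomials.

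If $\VV$ is not congruence modular, then there are $R\in\VV$, $\alpha$ and $U$ as above of one of the following kinds.
\begin{description}[nosep]
\item[Type 5.] The body is one trace $\{0,1\}$. Some binary polynomial $\wedge$ of $U$ has the neutral element $1$ and is the meet on the trace. Every polynomial preserving the trace restricts there to a constant or to a meet of variables.
\item[Type 3 or 4.] The tail is nonempty and the body is one trace $\{0,1\}$. There are binary polynomials $\wedge,\vee$ of $U$, with neutral elements $1$ and $0$ respectively, that are the lattice operations on the trace.
\item[Type 2.] The tail is nonempty. Some ternary polynomial $p$ of $U$ satisfies $p(a,a,x)=x=p(x,a,a)$ for all $a$ in the body and $x\in U$, and $x\mapsto p(x,a,b)$ is a permutation of $U$ for all $a,b$ in the body.
\end{description}
\end{prop}

\subsection{Model Checking and Parameterized Complexity}

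For a fixed variety $\VV$ we study two problems. We always require the function $f$ in an FPT running time to be computable.

\problem{$\MC(\VV)$}{The tables of a finite $B\in\VV$, an FO formula $\phi(\mathbf x)$ and a tuple $\mathbf b$ from $B$.}{Does $B\models\phi(\mathbf b)$ hold?}

A \emph{presentation} consists of the tables of finite algebras $R_1,\dots,R_n\in\VV$, a nonempty list of \emph{generators} from $R_1\times\dots\times R_n$, and a list of pairs of generators. It presents $C/\kappa$, where $C$ is the subalgebra generated by the first list and $\kappa$ is the congruence of $C$ generated by the second. A table is a special case, with $n=1$.

\problem{$\SMC(\VV)$}{A presentation of $B\in\VV$, an FO formula $\phi(\mathbf x)$ and a tuple $\mathbf b$ of generators.}{Does $B\models\phi(\mathbf b)$ hold?}

For a graph $G=(V,E)$, let $\|G\|=|V|+|E|$, and let $E(v)$ be the set of edges at $v$. MSO formulas quantify over vertices and vertex sets. They may have free set variables, which serve as labels. Brute force evaluates an MSO formula $\psi$ in time $2^{O(|\psi|\cdot\|G\|)}$. Our hypothesis is that the exponent must depend on the formula.
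\begin{quote}
\textbf{(H)} There are no constant $c$ and computable function $f$ such that MSO formulas $\psi$ can be evaluated on all graphs $G$ in time $f(|\psi|)\cdot2^{c\|G\|}$.
\end{quote}

\begin{prop}[\cite{MO97}]\label{pro:linh}
Every language in the linear-time hierarchy is definable in MSO logic on words equipped with the addition relation on positions.
\end{prop}

\section{The Fixed-parameter Algorithm}\label{sec:fpt}

This section proves part (a) of Theorem~\ref{thm:main}. It suffices to treat the succinct problem.

\begin{thm}\label{thm:fpt}
If a finite algebra $A$ generates a tree-like variety $\VV$, then $\SMC(\VV)$ is fixed-parameter tractable.
\end{thm}

We first describe the structure of a finite $C\in\VV$. Let $\MM$ be the set of its meet-irreducible congruences. Each $\eta\in\MM$ has a unique upper cover $\eta^+$, and $C/\eta$ is subdirectly irreducible. Put $\nu(\eta)=(\eta:\eta^+)$. A \emph{node} is either $1$ or some $\theta\in\MM$ for which $\theta\prec\theta^+$ is nonabelian. In the latter case $\nu(\theta)=\theta$.

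By (T3) and (T4), the congruences above any $\nu(\eta)$ form a chain of nodes. Hence the nodes form a tree with root $1$, in which $\theta^+$ is the parent of $\theta$. By Proposition~\ref{pro:comm}(iii), $|C/\theta|\le|A|$ for every node $\theta$.

Every node $\theta\ne1$ is \emph{prime}: if $\xi,\zeta\not\le\theta$, then $[\xi,\zeta]\not\le\theta$, and hence $\xi\wedge\zeta\not\le\theta$. This is because $[\theta^+,\theta^+]\le[\xi\vee\theta,\zeta\vee\theta]\le[\xi,\zeta]\vee\theta$. Since $[\nu(\eta),\nu(\eta)]\le\eta$ by (T1), it follows that $\nu(\eta)$ is the least node above $\eta$. Together with (T2), this gives for $\eta\le\eta'$ in $\MM$:
\begin{equation}\label{eq:above}
\text{either $\eta'\ge\nu(\eta)$ and $\eta'$ is a node, or $\eta'<\nu(\eta)$ and $\nu(\eta')=\nu(\eta)$.}
\end{equation}

\begin{lem}\label{lem:jh}
Let $\xi$ be a congruence and $H\subseteq\MM$. Every cover in $\Int(\xi\wedge\bigwedge H,\xi)$ is projective to $\eta'\prec\eta'^+$ for some $\eta'\in\MM$ that lies above a member of $H$ but not above $\xi$.
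\end{lem}
\begin{proof}
Let $H=\{\eta_1,\eta_2,\dots\}$, and refine $\xi\ge\xi\wedge\eta_1\ge\xi\wedge\eta_1\wedge\eta_2\ge\cdots$ to a maximal chain of the interval. By the Jordan--H\"older theorem for modular lattices, it suffices to treat a cover $\delta\prec\delta'$ of this chain. It satisfies $\zeta\wedge\eta\le\delta\prec\delta'\le\zeta$ for some $\zeta\le\xi$ and $\eta\in H$. By modularity, $(\delta\vee\eta)\wedge\zeta=\delta$, so $\delta\vee\eta\not\ge\delta'$. Take $\eta'\ge\delta\vee\eta$ maximal with $\eta'\not\ge\delta'$. Then $\eta'\in\MM$, $\eta'^+=\eta'\vee\delta'$ and $\eta'\wedge\delta'=\delta$.
\end{proof}

For a node $\theta$, define
\[
\alpha_\theta=\theta\wedge\bigwedge\{\eta\in\MM:\nu(\eta)=\theta\},\qquad
\beta_\theta=\bigwedge\{\eta\in\MM:\eta\le\theta\}.
\]
Then $[\theta,\theta]\le\alpha_\theta$, $\beta_\theta\le\theta$ and $\beta_1=0$. The \emph{fibre product} of algebras with given homomorphisms onto $S$ is the algebra of all tuples whose entries have the same image in $S$. The next lemma is the core of the algorithm.

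\begin{lem}\label{lem:fibre}
Let $\theta$ be a node with children $\theta_1,\dots,\theta_r$. Then $C/\beta_\theta$ is naturally isomorphic to the fibre product of $C/\alpha_\theta,C/\beta_{\theta_1},\dots,C/\beta_{\theta_r}$ over $C/\theta$.
\end{lem}
\begin{proof}
Each $\eta\in\MM$ below $\theta$ satisfies exactly one of the conditions $\nu(\eta)=\theta$, $\eta\le\theta_1$, \dots, $\eta\le\theta_r$. Hence $\beta_\theta=\alpha_\theta\wedge\bigwedge_j\beta_{\theta_j}$, and the natural map is injective. Fix $j$ and put $\delta=\alpha_\theta\wedge\bigwedge_{l<j}\beta_{\theta_l}$. Since congruences permute, surjectivity follows by induction on $j$ once we show that $\delta\vee\beta_{\theta_j}=\theta$.

By Lemma~\ref{lem:jh}, each cover in $\Int(\beta_{\theta_j},\theta)$ has a centralizer $\nu(\eta')$, where $\eta'\not\ge\theta$ and $\eta'$ lies above some $\eta\in\MM$ with $\eta\le\theta_j$. By~\eqref{eq:above}, $\eta'$ is comparable with $\theta_j$. As $\theta_j^+=\theta$, we get $\eta'\le\theta_j$, so the centralizer lies below $\theta_j$.

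Suppose that $\delta\vee\beta_{\theta_j}<\theta$. Any cover in $\Int(\delta\vee\beta_{\theta_j},\theta)$ has a centralizer above $\delta$, so $\delta\le\theta_j$. But $\delta$ is a meet of congruences none of which lies below $\theta_j$. This contradicts the primeness of $\theta_j$.
\end{proof}

The set $\MM$ may be exponentially larger than the presentation. A small part of it is enough.

\begin{lem}\label{lem:small}
Let $H\subseteq\MM$ satisfy $\bigwedge H=0$, and let $\kappa$ be a congruence of $C$.
\begin{enumerate}[label=(\roman*),nosep]
\item Every node other than $1$ lies above $\nu(\eta)$ for some $\eta\in H$.
\item For every node $\theta$, we have $\alpha_\theta=\theta\wedge\bigwedge\{\eta\in H:\nu(\eta)=\theta\}$.
\item The nodes of $C/\kappa$ are the congruences $\theta/\kappa$ for nodes $\theta\ge\kappa$, and $\alpha_{\theta/\kappa}=(\alpha_\theta\vee\kappa)/\kappa$.
\end{enumerate}
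\end{lem}
\begin{proof}
Part (i) follows from primeness. For the other parts, observe that every cover in $\Int(\alpha_\theta,\theta)$ is abelian, and has the centralizer $\theta$ by Lemma~\ref{lem:jh} and~\eqref{eq:above}.

(ii) Let $\xi\ge\alpha_\theta$ be the right-hand side, and suppose that $\Int(\alpha_\theta,\xi)$ contains a cover. By Lemma~\ref{lem:jh}, this cover is projective to $\eta'\prec\eta'^+$, where $\eta'\ge\eta\in H$ and $\eta'\not\ge\xi$. The cover is abelian, so $\eta'$ is not a node. Thus $\nu(\eta)=\nu(\eta')=\theta$ by~\eqref{eq:above}, and $\eta'\ge\eta\ge\xi$, a contradiction.

(iii) Meet-irreducibility, abelian covers and centralizers in $C/\kappa$ agree with those in $C$ above $\kappa$. This identifies the nodes and gives $\alpha_{\theta/\kappa}\ge(\alpha_\theta\vee\kappa)/\kappa$. For the converse, it suffices to show that every $\eta\in\MM$ above $\alpha_\theta\vee\kappa$ satisfies $\eta\ge\theta$ or $\nu(\eta)=\theta$. If $\eta\not\ge\theta$, then $\eta^+\le\eta\vee\theta$. So $\eta\prec\eta^+$ is projective to the cover $\eta\wedge\theta\prec\eta^+\wedge\theta$ in $\Int(\alpha_\theta,\theta)$, and $\nu(\eta)=\theta$.
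\end{proof}

We now turn to formulas. An algebra \emph{over $S$} comes with a homomorphism onto $S$, and with a unary predicate $P_s$ for the fibre over each $s\in S$. We only need $|S|\le|A|$. We take atoms to be of the forms $x=y$, $g(\mathbf x)=y$ for a basic operation $g$, and $P_s(x)$. The \emph{$q$-type} of a tuple is the set of formulas of quantifier rank at most $q$ that it satisfies. As usual, formulas are kept in a normal form, so there are finitely many of them and they can be listed.

Suppose that the homomorphism onto $S$ has an abelian kernel. By Proposition~\ref{pro:comm}(iv), the algebra then has an \emph{affine description}. This lists each fibre as a product of cyclic groups, and each basic operation on each product of fibres as an integer matrix plus a constant. Subgroups and cosets are represented by generators. Their sizes, intersections, images and quotients can be computed in polynomial time by integer linear algebra.

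\begin{lem}\label{lem:affine}
A formula $\phi$ can be evaluated on an affine description of size $N$ in time $f(|\phi|)\cdot N^{O(1)}$.
\end{lem}
\begin{proof}
After distinguishing cases, every variable ranges over one fibre. We express each subformula as a Boolean combination of cosets in the corresponding product of groups. An atom defines a coset or the empty set.

For a quantifier, it suffices to treat the condition $\exists y\ (\mathbf x,y)\in K_0\setminus(K_1\cup\dots\cup K_l)$, where the $K_j$ are cosets. For $J\subseteq\{1,\dots,l\}$, the set $K_J=K_0\cap\bigcap_{j\in J}K_j$ is a coset or is empty. The same holds for its projection $K'_J$ to the variables $\mathbf x$. Every $\mathbf x\in K'_J$ has the same number $n_J$ of extensions in $K_J$, and we can compute $n_J$. By inclusion and exclusion, the number of witnesses $y$ for a given $\mathbf x$ is
\[
\sum_{J:\ \mathbf x\in K'_J}(-1)^{|J|}n_J .
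\]
Its positivity is therefore a Boolean combination of the conditions $\mathbf x\in K'_J$, and we can compute this combination. The number of cosets that arise is bounded by a computable function of $|\phi|$. Each of them lies in a product of at most $|\phi|$ fibres, and so has a representation of size polynomial in $N+|\phi|$.
\end{proof}

\begin{lem}\label{lem:fv}
The $q$-type of a tuple in the fibre product of $D_1$ and $D_2$ over $S$ is computable from the $q$-types of its two projections.
\end{lem}
\begin{proof}
By induction, every formula is effectively equivalent to a Boolean combination of formulas about $D_1$ and formulas about $D_2$, none of larger rank. An atom holds exactly when it holds in both projections. For a quantifier, pass to disjunctive normal form and replace $\exists x(\psi_1\wedge\psi_2)$ by
\[
\bigvee_{s\in S}\bigl(\exists x_1(P_s(x_1)\wedge\psi_1)\wedge\exists x_2(P_s(x_2)\wedge\psi_2)\bigr).\qedhere
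\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Let $B=C/\kappa$ be the presented algebra. Unnest the terms of $\phi$, and let $q$ be the resulting quantifier rank. The algorithm has three steps.

\emph{1. The tree.} For each projection of $C$ to a factor $R_i$, and each pair of distinct elements of that projection, greedily find a maximal congruence not containing the pair. The preimages of these congruences form a set $H\subseteq\MM$ of polynomial size with $\bigwedge H=0$. We store such a congruence as the table of its quotient together with the images of the generators. Two of them are compared by generating the image of $C$ in the product of the two quotients.

The term condition in $C/\eta$ is tested by generating a subalgebra of $(C/\eta)^4$, so we obtain every $\nu(\eta)$, $\eta\in H$, in polynomial time. Lemma~\ref{lem:small}(i) then yields all nodes. We keep those that contain the generating pairs of $\kappa$.

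\emph{2. The abelian pieces.} Fix a remaining node $\theta$, and let $S=C/\theta$. By generating $S$ from the generators, find an element $o_s\in C$ over each $s\in S$. By Lemma~\ref{lem:small}(ii), $C/\alpha_\theta$ is the image of $C$ in the fibre product over $S$ of $S$ and the algebras $C/\eta$ with $\eta\in H$, $\nu(\eta)=\theta$. Each fibre of this product is a product of abelian groups given by tables, with the image of $o_s$ as zero. On a product of fibres, each basic operation has the form $h_1(x_1)+\dots+h_k(x_k)+a$, with known homomorphisms $h_j$ and a known constant $a$.

The fibres of $C/\alpha_\theta$ form the least family of subgroups that contains the generators and the constants $a$ and is closed under all $h_j$. The congruence $(\alpha_\theta\vee\kappa)/\alpha_\theta$ corresponds to the least family of subgroups that contains the differences of the generating pairs of $\kappa$ and is closed under all $h_j$. Both families are found by saturation in polynomial time, since each enlargement at least doubles a subgroup. We obtain an affine description of $C/(\alpha_\theta\vee\kappa)$ over $S$. Lemma~\ref{lem:affine} gives the $q$-type of $\mathbf b$ in this algebra.

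\emph{3. Composition.} By Lemma~\ref{lem:small}(iii), we now know the tree of $B$, and the $q$-type of $\mathbf b$ in $B/\alpha_\theta$ over $B/\theta$ for each of its nodes $\theta$. Going up from the leaves, we compute the $q$-type in $B/\beta_\theta$ by Lemmas~\ref{lem:fibre} and~\ref{lem:fv}. Here the type at a child $\theta_j$ is first converted to a type over $B/\theta$, whose predicates are unions of the old ones. Each tree edge costs time depending only on $|\phi|$. Since $\beta_1=0$, the type at the root decides whether $B\models\phi(\mathbf b)$.
\end{proof}

\section{Varieties and Graph Encodings}\label{sec:enc}

We now show that every failure of Definition~\ref{def:tree} gives FO logic access to all vertex sets of an arbitrary graph. In this section, $G=(V,E)$ is a nonempty bipartite graph with sides $V_1,V_2$ and without isolated vertices.

We say that $\VV$ \emph{encodes graphs} if there are a finite $R\in\VV$ and a fixed FO interpretation with the following properties. From $G$ one can compute in polynomial time a presentation of an algebra $B$, with $O(\|G\|)$ factors all equal to $R$, and a tuple of parameters from $B$. With these parameters, the interpretation yields the graph $G$, the power set of $V$ and the membership relation. Finally, a representative of any given subset of $V$ can be computed in polynomial time.

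\begin{thm}\label{thm:enc}
A finitely generated variety with a Taylor term that is not tree-like encodes graphs.
\end{thm}

For $a\in R$, let $\bar a\in R^I$ be the constant tuple, and let $\bar a[J\mapsto b]$ be obtained from it by changing the entries in $J$ to $b$. The constant tuples are always included among the generators and the parameters. Formulas can therefore use the polynomials of $R$, acting coordinatewise. Conditions on all unary or all binary polynomials are finite conjunctions. All generators, parameters and representatives below are explicit, so they can be computed in polynomial time.

\subsection{Varieties without a Mal'cev Term}

\begin{lem}\label{lem:nonmod}
Let $\VV$ be finitely generated, with a Taylor term, and not congruence modular. There are a finite $R\in\VV$ and a fixed interpretation as follows. Given a nonempty antichain $\FF$ of subsets of a finite set $W$, one can compute in polynomial time generators and parameters for some $B\le R^I$, with $|I|\le|W|+2$, in which $(2^W,\subseteq,\FF)$ is interpreted. In particular, taking $W=V$ and $\FF=E$, the variety encodes graphs.
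\end{lem}
\begin{proof}
Take $R$, $\alpha$ and $U=\pi(R)$ from Proposition~\ref{pro:tct}. The equation $\pi(x)=x$ defines $B\cap U^I$.

\emph{Type 5.} For $x$ in the tail, $x\wedge0$ is $\alpha$-related, and hence equal, to $x\wedge1=x$. So $x\wedge0=0$ defines the trace within $U$. Let $I=W\cup\{*\}$. Generate $B$ by the tuples $\bar1[w\mapsto0]$ for $w\in W$ and $\bar1[F\cup\{*\}\mapsto0]$ for $F\in\FF$.

An element of the definable set $B\cap\{0,1\}^I$ is obtained from the generators by a polynomial with values in $U$. This polynomial preserves $\alpha$, so it preserves the trace, and there it is a constant or a meet. The zero sets of such elements are therefore all sets $Z\subseteq W$, together with the sets $Z\cup\{*\}$ where $Z\subseteq W$ contains a member of $\FF$. The operation $\wedge$ and the parameter $\bar1[W\mapsto0]$ define $(2^W,\subseteq)$. The family $\FF$ consists of the minimal $Z$ for which $Z\cup\{*\}$ occurs.

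\emph{Types 2, 3 and 4.} We first find distinct elements $o,o'$ of a trace $N$ and polynomials $s,k$ of $U$ such that
\begin{equation}\label{eq:sk}
s(o,x)=x=s(x,o),\qquad k(\text{body})=\{o\},\qquad k(\text{tail})\subseteq\text{tail}.
\end{equation}
For types 3 and 4, take $o=1$, $o'=0$, $s=\wedge$ and $k(x)=x\vee1$. For type 2, take any $o\ne o'$ in a trace $N$, $s(x,y)=p(x,o,y)$ and $k(x)=p(x,x,o)$.

Only the last condition for type 2 needs an argument. Suppose that $t$ is in the tail and $b=p(t,t,o)$ is in the body. The polynomial $j(x)=p(t,x,o)$ maps $N$ to $t$, maps $t$ to $b$, and maps $b$ to $\sigma(t)$, where $\sigma$ is the permutation $x\mapsto p(x,b,o)$. So the polynomial $h=\sigma^{-1}\circ j\circ j$ fixes $t$ and maps $N$ to a single element of the body. Then $x\mapsto p(x,h(x),o)$ is injective on $N$, and hence a permutation. But it maps $t$ into the body, a contradiction.

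Replace $k$ by an iterate with $k\circ k=k$, and fix $t$ in the tail with $k(t)=t$. Note that $s(t',o')=s(t',o)=t'$ for all $t'$ in the tail. Let $I=W\cup\{\circ,*\}$. Generate $B$ by
\[
\bar o[w\mapsto o'],\quad \bar o[w\mapsto t]\quad(w\in W),\qquad T=\bar o[W\mapsto t],
\]
and by the \emph{marked} generators $g_F=\bar o[F\mapsto t,\ *\mapsto o']$ for $F\in\FF\cup\{W\}$. Every $x\in B$ satisfies $x_\circ\mathrel\alpha x_*$.

For $x\in U^I$, let $Z(x)$ be the set of coordinates at which $x$ lies in the tail. Let $X$ consist of the $x\in B\cap U^I$ with $k(x)=x$ and $s(x,T)\ne s(x,g_W)$. The first condition says that all entries outside $Z(x)$ equal $o$. The second then says that $x_*=o$, that is, $Z(x)\subseteq W$. Every subset of $W$ equals $Z(x)$ for some $x\in X$: combine generators $\bar o[w\mapsto t]$ using $s$.

Let $Y$ consist of the $y\in B\cap U^I$ with $s(\bar t',y)=\bar t'$ for all $t'$ in the tail. For $x\in X$ and $y\in Y$, the equation $s(x,y)=x$ says that $y_i=o$ for all $i\notin Z(x)$. Since $Y$ contains all $\bar o[w\mapsto o']$, the inclusion $Z(x)\subseteq Z(x')$ is defined on $X$ by
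\[
\forall y\in Y\ \bigl(s(x,y)=x\to s(x',y)=x'\bigr).
\]

Call $Z\subseteq W$ \emph{good} if some $x\in B\cap U^I$ satisfies $k(x)\in X$, $Z(k(x))=Z$ and $s(T,x)=s(g_W,k(x))$. Each $F\in\FF$ is good, with the witness $g_F$. We show that each good set contains a member of $\FF$. Then $\FF$ is definable as the family of minimal good sets.

Suppose that $Z$ is good with the witness $x$, but contains no member of $\FF$. The last equation gives $x_\circ=o$ and $x_*=o'$. Write $x$ as $f$ applied to the listed generators, for a polynomial $f$ with values in $U$. For a set $M$ of marked generators, let $f[M]$ be the value of $f$ with $o'$ in the places of $M$ and $o$ in all other places. The coordinates $\circ$ and $*$ show that $f[\emptyset]=o$ and that $f[M]\ne o$ for some $M$. Take such an $M$ minimal. Choose $g_F\in M$ and $w\in F\setminus Z$.

Define a unary polynomial $g(y)$ by substituting in $f$ as follows. A generator whose entry at $w$ is $t$ is replaced by $y$ if it belongs to $M$, and by $k(y)$ if it does not. Any other generator is replaced by $o'$ if it belongs to $M$, and by $o$ if it does not. Then $g(o')=f[M]\ne o$, while $g(o)=o$ by the minimality of $M$. So $g$ is a permutation of $U$, and $g(t)$ is in the tail. On the other hand, $g(t)\mathrel\alpha x_w$, and $x_w$ is in the body because $w\notin Z$. This is a contradiction.
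\end{proof}

\begin{lem}\label{lem:nonperm}
A finitely generated congruence modular variety without a Mal'cev term encodes graphs.
\end{lem}
\begin{proof}
We start with a reduction due to Idziak~\cite{Idz89}. In some finite member $R$, choose nonpermuting congruences $\alpha,\beta$ with $\alpha\wedge\beta$ maximal and, for this meet, with $\alpha$ and $\beta$ minimal. Suppose that $\alpha\wedge\beta<\alpha'<\alpha$. Then $\alpha'$ permutes with $\beta$ by minimality, and $\alpha$ permutes with $\alpha'\vee\beta$ by maximality. So $\alpha\circ\beta=\alpha\circ(\alpha'\vee\beta)$ is a congruence, a contradiction. The same applies to $\beta$. After factoring out $\alpha\wedge\beta$, we may thus assume that $\alpha$ and $\beta$ are distinct minimal nonzero congruences.

Both are nonabelian by Proposition~\ref{pro:comm}(ii). Let $N_\alpha$ and $N_\beta$ be their two-element sets from Proposition~\ref{pro:tct}. Choose $a\mathrel\alpha b\mathrel\beta c$ with $(a,c)\notin\beta\circ\alpha$, and put $\gamma=\alpha\vee\beta$.

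Let $\eta_\alpha$ be the intersection of the kernels of all unary polynomials with values in $N_\alpha$. This congruence contains $\beta$ but not $\alpha$. Since $\beta\prec\gamma$, we have $\eta_\alpha\wedge\gamma=\beta$. Define $\eta_\beta$ symmetrically. Let $\hat\gamma\ge\gamma$ be the intersection of the kernels of all unary polynomials that are constant on each $\gamma$-class. Every cover in $\Int(\gamma,\hat\gamma)$ is abelian, since otherwise its polynomial $\pi$ from Proposition~\ref{pro:tct} would be constant on $\gamma$-classes and separate a pair of $\hat\gamma$. Put
\[
\hat\beta=\eta_\alpha\wedge\hat\gamma\ge\beta,\qquad\hat\alpha=\eta_\beta\wedge\hat\gamma\ge\alpha,\qquad\rho=\hat\alpha\wedge\hat\beta .
\]
Then $\rho\wedge\gamma=0$. As $\rho\le\hat\gamma$ and $\hat\gamma/\gamma$ is solvable, $\rho$ is solvable.

We claim that no $d$ satisfies $a\mathrel{\hat\beta}d\mathrel{\hat\alpha}c$. Otherwise, modularity gives $(a,d)\in\hat\beta\wedge(\hat\alpha\vee\beta)=\beta\vee\rho$, and likewise $(d,c)\in\alpha\vee\rho$. By Proposition~\ref{pro:comm}(ii), we have $a\mathrel\beta d_1\mathrel\rho d_2\mathrel\alpha c$ for some $d_1,d_2$. Then $(d_1,d_2)\in\rho\wedge\gamma=0$, contrary to the choice of $a$ and $c$.

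Write each of $N_\alpha,N_\beta$ as $\{0,1\}$. For $v\in V$, put $\chi_v=\bar0[E(v)\mapsto1]\in R^E$, using $N_\alpha$ if $v\in V_1$ and $N_\beta$ if $v\in V_2$. Generate $B\le R^E$ by all $\chi_v$ and by
\[
z_{uv}=\bar b[E(u)\mapsto a,\ E(v)\mapsto c]\qquad\text{for nonadjacent }u\in V_1,\ v\in V_2 .
\]
In every generator, and hence in every element of $B$, the entries on $E(u)$ are $\beta$-related for $u\in V_1$, and the entries on $E(v)$ are $\alpha$-related for $v\in V_2$. Thus the definable lattice $B\cap N_\alpha^E$ consists exactly of the joins of the tuples $\chi_u$, $u\in V_1$. It is a copy of $2^{V_1}$. In the same way we obtain $2^{V_2}$.

By the claim, $u\in V_1$ and $v\in V_2$ are nonadjacent if and only if some $z\in B$ is $\hat\gamma$-related to $b$ everywhere, $\eta_\alpha$-related to $a$ on $E(u)$, and $\eta_\beta$-related to $c$ on $E(v)$. The first condition is a conjunction of equations $f(z)=f(\bar b)$. The second is the conjunction of the equations $f(z)\wedge\chi_u=f(\bar a)\wedge\chi_u$ over all unary polynomials $f$ with values in $N_\alpha$. The third is symmetric to the second. So adjacency is definable.
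\end{proof}

\subsection{Varieties with a Mal'cev Term}

Now let $\VV$ have a Mal'cev term $m$. Let $R\in\VV$ be finite and subdirectly irreducible, with monolith $\mu=\Cg(c,d)$, and put $\nu=(0:\mu)$. We will often combine tuples by $(x,y)\mapsto m(x,\bar a,y)$, which we call \emph{adding over $a$}. At a coordinate where one summand equals $a$, the sum equals the other summand.

Let $\Cent(x,x',y,y')$ be the conjunction, over all binary polynomials $p$ of $R$, of the equations
\begin{equation}\label{eq:cent}
p(x',y')=m\bigl(p(x',y),\,p(x,y),\,p(x,y')\bigr).
\end{equation}
The following fact is standard.

\begin{lem}\label{lem:cent}
In $R$, the formula $\Cent(x,x',y,y')$ holds if and only if $[\Cg(x,x'),\Cg(y,y')]=0$.
\end{lem}
\begin{proof}
Suppose that the commutator is $0$. The polynomial $t(z,w)=m(p(z,w),p(x,w),p(x,y'))$ satisfies $t(x,y)=t(x,y')$. Hence $t(x',y)=t(x',y')$, which is~\eqref{eq:cent}.

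Conversely, in the presence of a Mal'cev term, every pair of a principal congruence is the image of the generating pair under a unary polynomial. So each instance of the term condition has the form $p(x,y)=p(x,y')\Rightarrow p(x',y)=p(x',y')$. This follows from~\eqref{eq:cent}.
\end{proof}

\begin{lem}\label{lem:t1}
If $R$ violates \textup{(T1)}, then $\VV$ encodes graphs.
\end{lem}
\begin{proof}
Here $\nu\ne0$, so $\mu\le\nu$. Let $I=V\cup E$, and let $D\le R^I$ consist of the tuples whose entries lie in a single $\nu$-class. It is generated by the tuples $\bar a[i\mapsto b]$ with $a\mathrel\nu b$. Let $\kappa$ be the congruence of $D$ generated by the pairs
\[
\bigl(\bar c[e\mapsto d],\ \bar c[u\mapsto d,\ v\mapsto d]\bigr)\qquad(e=uv\in E),
\]
and put $B=D/\kappa$.

\emph{Claim. If $x\mathrel\kappa x'$ and the set $J=\{i:x_i\ne x'_i\}$ has one, two or three elements, then $J=\{e,u,v\}$ for an edge $e=uv$.}

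For coordinatewise $\mu$-related $x,x'\in D$ and $v\in V$, define $t_v(x,x')$ by starting from $x'_v$ and applying the maps $z\mapsto m(x'_e,x_e,z)$, for $e\in E(v)$, in a fixed order. By Proposition~\ref{pro:comm}(iv), $t_v$ is a homomorphism. The pairs with $t_v(x,x')=x_v$ for all $v$ thus form a reflexive subalgebra of $D^2$, that is, a congruence. It contains the generating pairs, and so it contains $\kappa$.

If $m(x'_e,x_e,x_v)=x_v=m(x_e,x_e,x_v)$, then the term condition for $[\nu,\mu]=0$ lets us replace the last argument by $x_e$, which gives $x'_e=x_e$. It follows that $J$ cannot meet any set $\{v\}\cup E(v)$ in exactly one element. So $J$ contains an edge, and it contains every vertex of degree one in the subgraph formed by its edges. This subgraph is bipartite with at most three edges, so it has at least two such vertices. The claim follows.

In particular, we have:
\begin{equation}\label{eq:two}
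\parbox{0.85\textwidth}{if $\Cent$ fails in at most two coordinates of four given tuples from $D$, then it holds of them in $B$ exactly when it fails in no coordinate.}
\end{equation}
Hence, for any fixed $i$, the formula $\Cent(x,x',\bar c,\bar c[i\mapsto d])$ says in $B$ that the entries of $x$ and $x'$ lie in the same $\nu$-class.

\emph{Coordinates.} For a $\nu$-class $N$ and $a\mathrel\nu b$, the formula $\Cent(\cdot,\cdot,a,b)$ defines an equivalence $\sim_{ab}$ on $N$, by Lemma~\ref{lem:cent}. Since $[\nu,\nu]\ne0$, we can fix $N$ so that one of these equivalences has more than one class. Choose ${\sim}={\sim_{ab}}$ with the least number $r\ge2$ of classes. The image $X$ of $N^I$ in $B$ is definable.

Let the entries of $y,y'\in D$ lie in the same $\nu$-class. Call $i$ \emph{active} if $\sim_{y_iy'_i}$ has more than one class. Using~\eqref{eq:two}, we describe the relation $\Cent(\cdot,\cdot,y,y')$ on $X$.
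\begin{itemize}[nosep]
\item If no coordinate is active, it holds of all pairs.
\item If only $i$ is active, it is the relation $x_i\sim_{y_iy'_i}x'_i$.
\item If at least two coordinates are active, then varying just two of them produces at least $r^2>r$ pairwise unrelated elements.
\end{itemize}
Call $(y,y')$ a \emph{probe} if this relation has no $r+1$ pairwise unrelated elements and agrees with $\sim$ on the constant tuples. This is an FO condition. A probe has exactly one active coordinate $i$, and its relation is $x_i\sim x'_i$. Each $i$ has the probe $(\bar a,\bar a[i\mapsto b])$. Identifying probes that have the same relation, we interpret $I$. For a fixed $a_0\in N$, the sets $\{i:x_i\sim a_0\}$ with $x\in X$ are all the subsets of $I$. One parameter marks $V$.

\emph{Adjacency.} For a probe $(y,y')$ at $i$, consider all elements $m(g(l),g(l'),\bar c)$, where $g$ is a unary polynomial and $l,l'$ are the two sides of an equation~\eqref{eq:cent} with $x,x'\in X$. They form a definable set $L(y,y')$. In $D$, the tuples $l$ and $l'$ agree outside $i$, so each of these elements has the form $\bar c[i\mapsto z]$. If $x_i\not\sim x'_i$, then $l_i\ne l'_i$ for some equation, and so $(d,c)\in\Cg(l_i,l'_i)$. Therefore $\bar c[i\mapsto d]\in L(y,y')$.

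Take probes at $e\in E$ and at distinct $u,v\in V$, with the sets $L_e,L_u,L_v$. Consider the condition that $w=m(w',\bar c,w'')$ holds in $B$ for some $w\in L_e\setminus\{\bar c\}$, $w'\in L_u$ and $w''\in L_v$. If $e=uv$, it holds by the definition of $\kappa$. Conversely, if it holds, then $e=uv$ by the claim. So adjacency is definable.
\end{proof}

The remaining three conditions share one way of reading the coordinates of a tuple.

\begin{lem}\label{lem:read}
Let $B\le R^I$ contain the constant tuples and all $\bar c[i\mapsto d]$. Suppose that for all $i\ne j$, some $x\in B$ has $(x_i,x_j)\notin\nu$.
\begin{enumerate}[label=(\roman*),nosep]
\item Fixed formulas interpret $I$ in $B$, together with the relations ``$x_i\mathrel\nu a$'' for $a\in R$.
\item Suppose also that $\nu$ is abelian, and that $B$ contains all $\bar a'[i\mapsto b']$ for some $(a',b')\notin\nu$. Then, for each $b\in R$, the relation ``$x_i=b$'' is definable for $x\in B\cap(b/\nu)^I$.
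\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma=(0:\nu)\ge\mu$. Call $(y,y')\in B^2$ a \emph{$\gamma$-pair} if $y_i\mathrel\gamma y'_i$ for all $i$. This is defined by the conjunction of $\Cent(\bar a,\bar b,y,y')$ over all $(a,b)\in\nu$. Since every nonzero congruence of $R$ contains $\mu$, a $\gamma$-pair satisfies
\begin{equation}\label{eq:read}
\Cent(x,x',y,y')\iff x_i\mathrel\nu x'_i\text{ for all $i$ with }y_i\ne y'_i .
\end{equation}

(i) By~\eqref{eq:read} and the hypothesis, a $\gamma$-pair with $y\ne y'$ differs in exactly one coordinate if and only if $\forall x\bigvee_{a\in R}\Cent(x,\bar a,y,y')$. Let such a pair represent that coordinate $i$. Then $\Cent(x,\bar a,y,y')$ says that $x_i\mathrel\nu a$. Every $i$ is represented by $(\bar c,\bar c[i\mapsto d])$. Two pairs represent the same coordinate exactly when they give the same answers for all $x$ and $a$.

(ii) Now $\nu\le\gamma$, so $(x,\bar b)$ is a $\gamma$-pair. By~\eqref{eq:read}, we have $x_i=b$ if and only if some $z\in B$ satisfies $(z_i,a')\notin\nu$ and $\Cent(z,\bar a',x,\bar b)$. For the forward direction, take $z=\bar a'[i\mapsto b']$.
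\end{proof}

\begin{lem}\label{lem:t23}
If $R$ satisfies \textup{(T1)} but violates \textup{(T2)} or \textup{(T3)}, then $\VV$ encodes graphs.
\end{lem}
\begin{proof}
If (T2) fails, take $\delta$ incomparable with $\nu$, put $\delta'=\delta\vee\nu$, and pick $(a,b)\in\nu\setminus\delta$. If (T3) fails, take an abelian cover $\delta\prec\delta'$ in $\Int(\nu,1)$, and pick $(a,b)\in\delta'\setminus\delta$. In both cases $[\delta',\delta']\le\delta$. Also $\delta\ne0$, because in the second case $\delta=0$ would make $\mu$ abelian with centralizer $0$. Hence $\delta\ge\mu$.

Let $I=\{\circ\}\cup V\cup E$. Generate $B\le R^I$ by all $\bar a'[i\mapsto b']$ with $a'\mathrel\delta b'$, and by
\[
g_v=\bar a[\{v\}\cup E(v)\mapsto b]\qquad(v\in V).
\]
In the first case, the generators with $(a',b')\in\delta\setminus\nu$ provide the hypotheses of both parts of Lemma~\ref{lem:read}, and we put $X=B\cap(a/\nu)^I$. In the second case, the tuples $g_v$ separate the coordinates modulo $\nu$, so part (i) applies, and we put $X=B$. Either way, $I$ is interpreted, and $X$ is definable, contains $\bar a$ and all $g_v$, and is closed under $m$. The relations ``$x_i\mathrel\delta a$'' and ``$x_i\mathrel\delta b$'' are definable for $x\in X$.

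The entries of each $x\in B$ are $\delta'$-related, and
\begin{equation}\label{eq:sum}
x_e\mathrel\delta m(x_u,x_\circ,x_v)\qquad\text{for every edge }e=uv .
\end{equation}
Indeed, this holds for the generators, and it is preserved by Proposition~\ref{pro:comm}(iv) applied in $R/\delta$.

For $W\subseteq V$, adding the tuples $g_w$, $w\in W$, over $a$ gives some $g_W\in X$ that equals $b$ on $W$ and $a$ on $(V\setminus W)\cup\{\circ\}$. The entries of $g_V$ at edges equal $m(b,a,b)$. This is not $\delta$-related to $b$, since $b+b\ne b$ in a group with zero $a\ne b$. So the parameter $g_V$ marks $V$, a further parameter pair marks $\circ$, and the tuples $g_W$ represent all subsets of $V$.

Finally, distinct vertices $u,v$ are the ends of $e\in E$ if and only if every $x\in X$ that is $\delta$-related to $a$ at $\circ$, $u$ and $v$ is also $\delta$-related to $a$ at $e$. One direction is~\eqref{eq:sum}. For the other, use $g_w$ for an end $w\notin\{u,v\}$ of $e$.
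\end{proof}

\begin{lem}\label{lem:t4}
If $R$ violates \textup{(T4)}, then $\VV$ encodes graphs.
\end{lem}
\begin{proof}
Take incomparable $\alpha,\beta\ge\nu$. Both contain $\mu$. Pick $(a,a')\in\alpha\setminus\beta$ and $(b,b')\in\beta\setminus\alpha$. Generate $B\le R^E$ by all $\bar c[e\mapsto d]$, by $\bar a[E(u)\mapsto a']$ for $u\in V_1$, and by $\bar b[E(v)\mapsto b']$ for $v\in V_2$. Distinct edges differ in some end, so Lemma~\ref{lem:read}(i) interprets $E$ and lets us read entries modulo $\alpha$ and modulo $\beta$.

Inspection of the generators shows that $e$ and $e'$ share their end in $V_1$ if and only if $x_e\mathrel\beta x_{e'}$ for all $x\in B$. The same holds for $V_2$ and $\alpha$. The classes of these two equivalences are the vertices of $G$, and two vertices from different sides are adjacent when their classes meet. Let $x\in B$ represent the set of $u\in V_1$ such that $x$ is $\beta$-related to $a'$ on $E(u)$. Adding generators over $a$ produces every subset of $V_1$. Subsets of $V_2$ are obtained symmetrically.
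\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enc}]
If there is no Mal'cev term, apply Lemma~\ref{lem:nonmod} or Lemma~\ref{lem:nonperm}. Otherwise, some finite subdirectly irreducible member violates one of (T1)--(T4), and one of Lemmas~\ref{lem:t1}, \ref{lem:t23} and~\ref{lem:t4} applies.
\end{proof}

\section{Complexity Lower Bounds}\label{sec:lower}

Before drawing the consequences of Theorem~\ref{thm:enc}, we examine hypothesis (H). It follows from the assumption in Theorem~\ref{thm:main}(c), and the classification for tables is false without it.

\begin{lem}\label{lem:linh}
If \textup{(H)} fails, then every language in the linear-time hierarchy can be decided in time $O(2^{\epsilon n})$ for every $\epsilon>0$.
\end{lem}
\begin{proof}
Take an MSO definition of the language from Proposition~\ref{pro:linh}, and fix an integer $k$. For a word of length $n>k$, put $s=\lceil\sqrt{n/k}\,\rceil$. Write each position as $js^2+as+b$, with $0\le j<k$ and digits $0\le a,b<s$.

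Form a graph with a vertex for every digit and for every ordered pair of digits. Join each pair by labelled paths of length two to its two entries and to their sum modulo $s$. Also label the digit $1$ and the pairs that produce a carry. A set of positions is now a $k$-tuple of sets of pairs, addition of positions is definable, and the word is described by further labels.

The resulting formula depends only on the language and on $k$. The graph has size $O(s^2)=O(n/k)$, with an absolute constant. If (H) fails, we can evaluate the formula in time $O_k(1)\cdot 2^{c'n/k}$, with $c'$ independent of $k$. It remains to choose $k$ large.
\end{proof}

\begin{lem}\label{lem:nec}
If \textup{(H)} fails, then $\MC(\VV)$ is fixed-parameter tractable for some finitely generated variety $\VV$ of Heyting algebras that is not tree-like.
\end{lem}
\begin{proof}
Let $A$ be the Heyting algebra of up-sets of the three-element poset with one least and two maximal elements. It is subdirectly irreducible and not a chain, so it violates (T4). By J\'onsson's lemma, the subdirectly irreducible members of its variety $\VV$ are $A$ and the chains with two and three elements. Hence each finite $B\in\VV$ is the algebra of up-sets of a poset $P$ in which every element has at most two strict upper bounds, all of them maximal. The poset is computed from the join-irreducible elements of $B$.

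The poset $P$ is a union of two antichains, so $|P|\le2\log_2|B|$. Its comparability graph has at most $2|P|$ edges. An FO formula about $B$ translates into an MSO formula about this graph, with the maximal elements labelled. If (H) fails, it can be evaluated in time $f(|\phi|)\cdot|B|^{O(1)}$.
\end{proof}

Together with Lemma~\ref{lem:linh}, the following theorem proves parts (b) and (c) of Theorem~\ref{thm:main}.

\begin{thm}
Let $\VV$ range over the finitely generated varieties with a Taylor term that are not tree-like.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $\VV$ and $k$, the problem $\SMC(\VV)$ is $\Sigma^p_k$-hard for some fixed formula.
\item Hypothesis \textup{(H)} holds if and only if $\MC(\VV)$ is fixed-parameter tractable for no such $\VV$.
\item If $\VV$ is not congruence modular, then $\MC(\VV)$ is $\mathrm{AW}[*]$-hard.
\end{enumerate}
\end{thm}
\begin{proof}
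Any graph can be made bipartite and free of isolated vertices by subdividing its edges and attaching a leaf to each vertex, with the original vertices labelled. This increases its size only linearly. By Theorem~\ref{thm:enc}, each MSO formula $\psi$ therefore translates into an FO formula $\phi$, depending only on $\psi$ and $\VV$, with the following property. Evaluating $\psi$ on a graph $G$ reduces in polynomial time to evaluating $\phi$ on a presentation with $O(\|G\|)$ factors equal to $R$. The labels of $G$ become values of free variables.

(i) For quantified Boolean formulas with $k$ quantifier blocks and a matrix in conjunctive or disjunctive normal form, truth is expressed by one MSO formula on the labelled incidence graph. This problem is $\Sigma^p_k$-hard.

(ii) The tables of the presented algebra can be computed in time $2^{O(\|G\|)}$, with a constant depending only on $\VV$. So an FPT algorithm for $\MC(\VV)$ refutes (H). The converse is Lemma~\ref{lem:nec}.

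(iii) Let $G$ be bipartite, without isolated vertices, and with $n\ge2$ vertices. Put $l=\lceil\log_2n\rceil$, and let $W$ be the disjoint union of two sets $W_1,W_2$ of size $2l$. Assign distinct $l$-element subsets $S_v\subseteq W_i$ to the vertices $v\in V_i$, and let $\FF=\{S_u\cup S_v:uv\in E\}$. With $W_1$ as a parameter, $G$ is interpreted in $(2^W,\subseteq,\FF)$. The algebra from Lemma~\ref{lem:nonmod} has at most $|R|^{4l+2}=n^{O(1)}$ elements, so its tables can be computed in polynomial time. This is an FPT reduction from FO model checking on such graphs, which is $\mathrm{AW}[*]$-hard.
\end{proof}

\section{Conclusions}

In a finitely generated variety with a Taylor term, FO model checking behaves in one of two ways. Either every finite algebra is a tree of fibre products of affine pieces, and formulas can be evaluated directly from generators, or FO logic is as strong as MSO logic on arbitrary graphs. The condition that separates the two cases is decidable, and it is the same for both input formats.

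Three questions remain. The first concerns varieties without a Taylor term. These include varieties of unary algebras, which are essentially directed graphs, so a classification would have to combine the commutator conditions with ideas from the graph setting. The second is whether our lower bounds hold for sentences, since our reductions use the values of free variables. The third is whether (H) follows from the Exponential Time Hypothesis. By Lemma~\ref{lem:nec}, this is exactly what would be needed to base the classification for tables on that hypothesis.

\begin{thebibliography}{GHOO15}\small

\bibitem[AZ18]{AZ18} F.~Abu Zaid. Uniformly automatic classes of finite structures. In \emph{FSTTCS 2018}, LIPIcs 122, article 10.

\bibitem[Bau76]{Bau76} W.~Baur. Elimination of quantifiers for modules. \emph{Israel J. Math.} 25, 1976.

\bibitem[BGS14]{BGS14} S.~Bova, R.~Ganian and S.~Szeider. Model checking existential logic on partially ordered sets. In \emph{CSL-LICS 2014}.

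\bibitem[BM15]{BM15} S.~Bova and B.~Martin. First-order queries on finite abelian groups. In \emph{CSL 2015}, LIPIcs 41, 41--59.

\bibitem[BM81]{BM81} S.~Burris and R.~McKenzie. Decidability and Boolean representations. \emph{Mem. Amer. Math. Soc.} 32(246), 1981.

\bibitem[Bra26]{Bra26} S.~Braunfeld. Model checking in finite fields and finite groups. arXiv:2606.25088, 2026.

\bibitem[DMT26]{DMT26} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

\bibitem[FM87]{FM87} R.~Freese and R.~McKenzie. \emph{Commutator Theory for Congruence Modular Varieties}. Cambridge University Press, 1987.

\bibitem[FV59]{FV59} S.~Feferman and R.~Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.} 47, 1959.

\bibitem[GHL$^+$15]{GHL15} J.~Gajarsk\'y, P.~Hlin\v en\'y, D.~Lokshtanov, J.~Obdr\v z\'alek, S.~Ordyniak, M.~S.~Ramanujan and S.~Saurabh. FO model checking on posets of bounded width. In \emph{FOCS 2015}.

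\bibitem[GHOO15]{GHOO15} J.~Gajarsk\'y, P.~Hlin\v en\'y, J.~Obdr\v z\'alek and S.~Ordyniak. Faster existential FO model checking on posets. \emph{Log. Methods Comput. Sci.} 11(4:8), 2015.

\bibitem[Gro07]{Gro07} M.~Grohe. Logic, graphs, and algorithms. In \emph{Logic and Automata: History and Perspectives}. Amsterdam University Press, 2007.

\bibitem[HM88]{HM88} D.~Hobby and R.~McKenzie. \emph{The Structure of Finite Algebras}. Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem[Idz89]{Idz89} P.~M.~Idziak. Varieties with decidable finite algebras I: Linearity; II: Permutability. \emph{Algebra Universalis} 26, 1989.

\bibitem[Idz97]{Idz97} P.~M.~Idziak. A characterization of finitely decidable congruence modular varieties. \emph{Trans. Amer. Math. Soc.} 349, 1997.

\bibitem[IV01]{IV01} P.~M.~Idziak and M.~Valeriote. A property of the solvable radical in finitely decidable varieties. \emph{Fund. Math.} 170, 69--86, 2001.

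\bibitem[Jeo93]{Jeo93} J.~Jeong. Finitely decidable congruence modular varieties. \emph{Trans. Amer. Math. Soc.} 339, 623--642, 1993.

\bibitem[MO97]{MO97} M.~More and F.~Olive. Rudimentary languages and second-order logic. \emph{Math. Logic Quart.} 43, 1997.

\bibitem[VW92]{VW92} M.~Valeriote and R.~Willard. Some properties of finitely decidable varieties. \emph{Internat. J. Algebra Comput.} 2, 1992.

\end{thebibliography}

\end{document}
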